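# A short proof of global existence and asymptotic blow-up for semilinear waves on extremal Reissner–Nordström

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angelopoulos, Aretakis and Gajic proved small-data global existence, decay and asymptotic blow-up along the horizon for the equation $\Box_g\psi=\sqrt D\,A\,g^{-1}(d\psi,d\psi)$ on extremal Reissner–Nordström, without symmetry. We give a short, self-contained proof. It has one bootstrap assumption and commutes only with rotations. Morawetz and $r^p$ estimates are needed only for the homogeneous linear equation, and we prove them.

## 1. Introduction

### 1.1 The theorem

By scaling we take the mass to be $M=1$. The exterior, including the event horizon $\{r=1\}$, is $\mathcal M=\mathbb R_v\times[1,\infty)_r\times\mathbb S^2_\omega$, with
$$g=-D\,dv^2+2\,dv\,dr+r^2d\omega^2,\qquad D=(1-1/r)^2 .$$
Put $T=\partial_v$, $Y=\partial_r$ and $t^*=v-r$. Let $\Omega_1,\Omega_2,\Omega_3$ be the rotation fields, and let $\nabla,\Delta$ be the gradient and Laplacian of the unit sphere.

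As in [1], let $\widetilde\Sigma_\sigma=\{t^*=\sigma\}$. For a fixed $R_0>2$, let $\Sigma_\sigma$ be $\widetilde\Sigma_\sigma\cap\{r\le R_0\}$ continued by an outgoing null cone. We study
$$\Box_g\psi=\sqrt D\,A(p,\psi)\,g^{\alpha\beta}\partial_\alpha\psi\,\partial_\beta\psi,\qquad p\in\mathcal M, \tag{1}$$
where $A$ is smooth and each $\Omega^\alpha Y^i\partial_\psi^jA$ is bounded for $|\psi|\le1$.

**Theorem.** *For each $R>1$ there are $\varepsilon_0,C>0$ with the following property. Let $s\ge16$ be an integer. Take Cauchy data in $H^s\times H^{s-1}(\widetilde\Sigma_0)$, supported in $\{1\le r<R\}$, with $H^{16}\times H^{15}$ norm $\varepsilon\le\varepsilon_0$. Then:*

**(a)** *Equation (1) has a unique solution on $\{t^*\ge0,\ r\ge1\}$. It lies in $H^s\times H^{s-1}(\widetilde\Sigma_\sigma)$ for all $\sigma\ge0$.*

**(b)** *On $\Sigma_\sigma$,*
$$|\psi|+r^{-1}|\nabla\psi|+\sqrt D\,|Y\psi|\le C\varepsilon(1+\sigma)^{-1/2},\qquad |T\psi|\le C\varepsilon(1+\sigma)^{-1}.$$

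**(c)** *The quantity $H_0=\int_{\mathbb S^2}(Y\psi+\psi)(v,1,\omega)\,d\omega$ is independent of $v$.*

**(d)** *If the data are smooth, then for every $k\ge2$,*
$$\int_{\mathbb S^2}Y^k\psi(v,1,\omega)\,d\omega=k!\,H_0\,(-v/2)^{k-1}+O(v^{k-3/2})\qquad(v\to\infty).$$

This contains the main theorem of [1]. That theorem assumes smallness in $H^s$ with $s>20$, and gives the rate $1/4$ for $\sqrt D\,Y\psi$ and $1/2$ for the other quantities. Its positivity hypotheses imply $H_0>0$, so (d) gives blow-up for every $k\ge2$. The threshold $\varepsilon_0$ does not depend on $k$.

Three comments on the formulation are needed.

* Blow-up is meant in absolute value, as in [1, §10]. By (d), the sign alternates with $k$. A statement about all $k$ presupposes smooth data, which is the setting of [1].
* The dependence on $R$ is implicit in [1]. It is unavoidable in (b), since a pulse sent in from far away arrives arbitrarily late.
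* Data on another spacelike hypersurface crossing the horizon reduce to the case above by Cauchy stability on a compact region.

### 1.2 Previous results and what is new

The linear theory, including the horizon instability, is due to Aretakis [5]. Angelopoulos [4] treated the nonlinear problem in spherical symmetry.

The proof in [1] commutes with $\Omega$, $T$ and $Y$, and propagates sixteen bootstrap assumptions. Its blow-up argument is written out for $k=2$. In [2] the same authors removed the factor $\sqrt D$ and obtained stronger decay, using commuted weighted hierarchies.

The simplest earlier proof of global existence that I know is by Angelopoulos and Unger [3], and it also does not need the factor $\sqrt D$. It commutes with $T$ and $\Omega$. Its bootstrap consists of two pointwise bounds, weighted energy hierarchies at three orders of differentiation, and an integrated estimate at the photon sphere. It gives the rate $v^{-1/2+\delta/2}$ on the horizon and, by design, does not imply the instability.

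What is new here is the proof. We bootstrap a single pointwise bound on a vector $U$ of weighted first derivatives of $r\psi$, and recover it in three steps.

1. One energy identity bounds the nonlinearity at high angular order. Trapping plays no role in it.
2. Interpolation and Duhamel's formula transfer linear decay to $r\psi$.
3. Integration along radial null rays recovers the bound on $U$.

There is no decomposition into spacetime regions and no nonlinear Morawetz or $r^p$ error term. The same three steps bound all higher angular derivatives, which gives (d) for all $k$. The argument uses the factor $\sqrt D$, so it does not reprove the theorems of [2, 3] for the undegenerate equation.

The ingredients have well-known sources.

* The symmetry between the horizon and infinity is due to Couch and Torrence [7]; see also [8].
* Section 3 uses the $r^p$ method of Dafermos and Rodnianski [9] and its horizon version [5, 6]. A single global Morawetz multiplier, different from ours, appears in [10].
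* The weights in $U$ are those of Morawetz's conformal energy [13]. The weight in Step 1 is a variant of Alinhac's ghost weight [11].
* Playing low-order decay against weak high-order bounds goes back to Klainerman [12].
* Integration along characteristics is used in [2, 3, 4]. Section 6 follows the horizon hierarchy of [5].

### 1.3 Conventions and standard facts

The constants in $C$, $\lesssim$ and $\simeq$ depend only on $R$, $R_0$ and $A$. **Only constants written $C_n$ may depend on the order $n$.** For functions on $\mathbb S^2$ put
$$|f|_n^2=\sum_{|\alpha|\le n}\|\Omega^\alpha f\|_{L^2}^2=\sum_\lambda(1+\lambda+\dots+\lambda^n)\|f_\lambda\|_{L^2}^2 .$$
Here $\alpha$ runs over words in $\{1,2,3\}$, and $f_\lambda$ is the component of $f$ with $-\Delta f_\lambda=\lambda f_\lambda$. This is an $H^n(\mathbb S^2)$ norm, with inner product $\langle\cdot,\cdot\rangle_n$.

We quote only the following textbook facts.

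**(F1) Local theory** ([14, Ch. 6], [15, Ch. 16]). Semilinear wave equations with smooth coefficients in $3+1$ dimensions are locally well posed in $H^s\times H^{s-1}$ for $s\ge4$, with finite speed of propagation. The solution continues, with the regularity of its data, as long as its $C^1$ norm stays bounded. Null boundaries through which no future causal curve enters need no boundary condition: one extends the data and coefficients across them, and the energy fluxes through them have the good sign.

**(F2) Inequalities on $\mathbb S^2$** ([15, Ch. 13]). We use $\|f\|_{L^\infty}\lesssim|f|_2$, interpolation between the norms $|\cdot|_n$, and Moser's inequality
$$\Big\|\prod_{i=1}^j\Omega^{\alpha_i}f_i\Big\|_{L^2}\le C_{n,j}\sum_i|f_i|_n\prod_{l\ne i}\|f_l\|_{L^\infty}\qquad\text{if }\sum_i|\alpha_i|\le n .$$

## 2. The equation on a compact slab

Put
$$x=1/r,\qquad y=1-x=\sqrt D,\qquad w=xy,\qquad \phi=r\psi,$$
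and let $L=2T+DY$ and $\underline L=-DY$. These fields commute, and $Ly=w^2=-\underline Ly$. We have
$$-rD\,\Box_g\psi=P\phi:=L\underline L\phi-w^2\Delta\phi+2w^3\phi,\qquad D\,g^{-1}(d\psi,d\psi)=-L\psi\,\underline L\psi+w^2|\nabla\psi|^2 .$$
So (1) becomes
$$P\phi=w^2G,\qquad G=\frac Aw\Big[(L\phi-yw\phi)(\underline L\phi+yw\phi)-w^2|\nabla\phi|^2\Big]. \tag{2}$$

**Coordinates.** Let $\chi(r)\in[0,1]$ be smooth, equal to $1$ for $r\le R$ and to $0$ for $r\ge2R$. Set $\beta=\chi y^2+(1-\chi)(2-x^2)$. Then $\beta/y^2$ and $(2-\beta)/x^2$ are smooth and positive for $y\in[0,1]$. Define $\tau$ and $u$ by
$$v=\tau+\int_0^y\frac{\beta}{w^2}\,dy',\qquad u=\tau+\int_y^1\frac{2-\beta}{w^2}\,dy' .$$
We work in the coordinates $(\tau,y,\omega)$ on the slab $[1,\infty)\times[0,1]\times\mathbb S^2$. The horizon is $y=0$ and null infinity is $y=1$. We have $T=\partial_\tau$ and
$$L=(2-\beta)\partial_\tau+w^2\partial_y=:x^2\ell,\qquad \underline L=\beta\partial_\tau-w^2\partial_y=:y^2\underline\ell,$$
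$$Lu=\underline Lv=0,\qquad Lv=\underline Lu=2 .$$
The fields $\ell,\underline\ell$ are smooth and linearly independent on the closed slab.

These formulas, and $P$, are invariant under the *mirror*
$$x\leftrightarrow y,\qquad \beta\leftrightarrow2-\beta,\qquad L\leftrightarrow\underline L,\qquad u\leftrightarrow v .$$

**Reduction to the slab.** We have $\tau\le t^*+1$, with equality for $r\le R$. So we may pose the data on $\{\tau=1\}$, extended by zero. By finite speed of propagation, a solution for $\tau\ge1$ extends by zero to a solution for $t^*\ge0$, and it vanishes for $r\ge R+t^*$.

We may also assume that $A$ vanishes for large $r$. Indeed, Sections 4 and 5 use only bounds on $\Omega^\alpha\partial_\psi^jA$, and these are preserved when $A$ is replaced by $\chi(r/N)A$. The solution of the modified equation solves (1) for $t^*\le(N-1)R$, and we let $N\to\infty$.

Now $G$ is a smooth function of $(\tau,y,\omega,\phi,d\phi)$ on the closed slab. Moreover
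$$w^{-2}P=\gamma\,\partial_\tau^2+2(\beta-1)\partial_\tau\partial_y+(\partial_y\beta)\partial_\tau-\partial_yw^2\partial_y-\Delta+2w,\qquad \gamma=\frac{\beta(2-\beta)}{w^2}\simeq1 .$$
This is a regular wave operator. The slices $\{\tau=\text{const}\}$ are spacelike, and both boundaries are null and outflowing. So (F1) applies.

**Weights.** The functions $yu$ and $xv$ are continuous on the closed slab, and
$$u\simeq\tau+1/y,\qquad v\simeq\tau+1/x .$$
Define
$$\kappa(\tau,y)=\big(\tau(1+w\tau)\big)^{-1/2},\qquad \rho=w(u+v),\qquad m=1/u+1/v .$$
Since $1/x+1/y=1/w$, we have
$$wuv\simeq\kappa^{-2},\qquad \rho\simeq1+w\tau\lesssim\kappa^{-1},\qquad m\lesssim\tau^{-1}\lesssim\kappa\le\tau^{-1/2},\qquad \int_0^1\kappa^4\,dy\lesssim\tau^{-3}. \tag{3}$$

**The energy inequality.** Let $a,b\ge0$ be functions of $(\tau,y)$ that are $C^1$ for $0<y<1$. Their *bulk* and *flux* are
$$K=-w^{-2}(\underline La+Lb),\qquad \mathcal F(\tau)=\int_0^1\frac{\beta a+(2-\beta)b}{w^2}\,dy\simeq\int_0^1\Big(\frac a{x^2}+\frac b{y^2}\Big)dy .$$
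For every pair $(a,b)$ used below, $a/x^2$, $b/y^2$ and $K$ are bounded on bounded time intervals. In particular $a=0$ at $y=1$ and $b=0$ at $y=0$. Integrating the identity
$$-K=\partial_\tau\frac{\beta a+(2-\beta)b}{w^2}+\partial_y(b-a)$$
therefore gives
$$\mathcal F(\tau_2)+\int_{\tau_1}^{\tau_2}\!\!\int_0^1K\,dy\,d\tau\le\mathcal F(\tau_1). \tag{4}$$

## 3. Linear decay

**Lemma 1.** *If $\phi$ is smooth on the slab and $P\phi=0$, then*
$$|\phi|_n^2(\tau,y)\lesssim\kappa(\tau,y)^2\int_0^1\Big(|\partial_\tau\phi|_{n+2}^2+|\partial_y\phi|_{n+2}^2+|\phi|_{n+3}^2\Big)(1,y')\,dy' .$$

*Proof.* Expand in real spherical harmonics. Each coefficient, again called $\phi$, satisfies
$$L\underline L\phi=-V\phi,\qquad V=\lambda w^2+2w^3 .$$
Put $\mu=1+\lambda$ and
$$E_p(\tau)=\int_0^1\Big(x^{2-p}(\ell\phi)^2+y^{2-p}(\underline\ell\phi)^2+(\lambda+w)\phi^2\Big)dy,\qquad p=0,1,2 .$$
It suffices to prove $\phi^2\lesssim\kappa^2\mu^2E_2(1)$, uniformly in $\lambda$.

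*Energy.* The pair $a_0=(L\phi)^2+V\phi^2$, $b_0=(\underline L\phi)^2+V\phi^2$ has bulk $0$ and flux $\simeq E_0$. Hence
$$E_0(\tau)\lesssim E_0(\sigma)\qquad(\tau\ge\sigma). \tag{5}$$

*Morawetz estimate.* Let $z=y-x=1-2/r$, so that $\underline Lz=-2w^2$ and $\underline Lw=zw^2$. Put
$$a_1=z(L\phi)^2+2w^2\phi\,L\phi-\lambda zw^2\phi^2 .$$
The equation gives
$$\underline La_1=-2w^2L\phi\,(L\phi-\underline L\phi)-2\lambda zw^2\phi\,(L\phi+\underline L\phi)-(2\lambda z^2w^3+4w^5)\phi^2 .$$
Let $b_1$ be the mirror image of $a_1$. The mirror reverses the sign of $z$, so the middle term cancels in $\underline La_1+Lb_1$. Also $|a_1|\le2a_0$ and $|b_1|\le2b_0$. Thus $(2a_0+a_1,\,2b_0+b_1)$ is a nonnegative pair with flux $\lesssim E_0$ and bulk
$$2(L\phi-\underline L\phi)^2+(4\lambda z^2w+8w^3)\phi^2 .$$
Since $z^2+w^2\gtrsim1$, inequality (4) gives
$$\int_\sigma^\infty\!\!\int_0^1(\lambda w+w^3)\phi^2\,dy\,d\tau\lesssim\mu E_0(\sigma). \tag{6}$$

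*Weighted estimates.* For $p=1,2$ let $f=(y/x)^p=(r-1)^p$. The pair $\big(f(L\phi)^2,\ fV\phi^2\big)$ has
$$K=(\partial_yf)(L\phi)^2-\partial_y(fV)\,\phi^2,\qquad \mathcal F\simeq\int_0^1y^px^{2-p}\big((\ell\phi)^2+(\lambda+w)\phi^2\big)dy\le E_p .$$

For $p=1$ we have $fV=\lambda xy^3+2x^2y^4$. Add the mirror pair and use $x^3+y^3=1-3w$. The total bulk is
$$x^2(\ell\phi)^2+y^2(\underline\ell\phi)^2+(\lambda+4w-6\lambda w-20w^2)\phi^2 .$$
Since $20w^2\le w+100w^3$, inequalities (4) and (6) give
$$\int_\sigma^\infty E_0\,d\tau\lesssim\mu E_1(\sigma). \tag{7}$$

For $p=2$ we have $fV=\lambda y^4+2xy^5$, so $K\ge2w(\ell\phi)^2-10(\lambda+w)\phi^2$. The negative term is controlled by (7). Add the mirror pair, (5) and (7). Using $x^2+y^2\gtrsim1$, $x=w+x^2$ and $y=w+y^2$, we obtain
$$\sup_{\tau\ge\sigma}E_2(\tau)+\int_\sigma^\infty E_1\,d\tau\lesssim\mu E_2(\sigma). \tag{8}$$

*Decay.* By (5), (7) and (8),
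$$(\tau-1)^2E_0(\tau)\lesssim\int_1^\infty\!\!\int_\sigma^\infty E_0(\sigma')\,d\sigma'\,d\sigma\lesssim\mu^2E_2(1)=:\Theta^2 .$$
Hence $E_2+\tau^2E_0\lesssim\Theta^2$. As $|\partial_y\phi|\lesssim|\ell\phi|+|\underline\ell\phi|$, this gives
$$\int_0^1\Big((1+w\tau)^2(\partial_y\phi)^2+\tau^2w\phi^2\Big)dy\lesssim\Theta^2 .$$
Sobolev's inequality on $[\frac14,\frac34]$ yields $|\phi(\tau,\frac12)|\lesssim\Theta/\tau\lesssim\Theta\kappa$. For $y\le\frac12$, Cauchy–Schwarz yields
$$|\phi(\tau,y)-\phi(\tau,\tfrac12)|^2\lesssim\Theta^2\int_y^\infty\frac{dy'}{(1+y'\tau)^2}\le\Theta^2\kappa^2 .$$
The case $y\ge\frac12$ is the mirror image. ∎

## 4. The nonlinear estimate

Let $\phi$ be a smooth solution of (2) for $1\le\tau\le\tau_*$. All suprema and time integrals in this section are over this interval, and no constant depends on $\tau_*$. Let $I_n$ be the $H^{n+1}\times H^n([0,1]\times\mathbb S^2)$ norm of $(\phi,\partial_\tau\phi)$ at $\tau=1$. Define
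$$U=\big(u\underline L\phi,\ vL\phi,\ \rho\phi,\ \rho\Omega_1\phi,\ \rho\Omega_2\phi,\ \rho\Omega_3\phi\big),\qquad X_n=\sup_{\tau,y}|U|_n,\qquad \eta=X_3 .$$
Each $\Omega^\alpha U$ is continuous on the closed slab, so each $X_n$ is finite. Our only bootstrap assumption is that $\eta$ is small.

**Lemma 2.** *If $\eta$ is sufficiently small, then for all $n\ge3$,*
$$|G|_n\le\eta\,\kappa^2\big(C|U|_n+C_n|U|_{n-1}\big). \tag{9}$$

*Proof.* By (2), $G=(wuv)^{-1}A\,q(U,U)$, where
$$q(U,U)=\Big(U_2-\frac{yv}{u+v}U_3\Big)\Big(U_1+\frac{yu}{u+v}U_3\Big)-\frac{uv}{(u+v)^2}\big(U_4^2+U_5^2+U_6^2\big).$$
The symmetric bilinear form $q$ has bounded coefficients that do not depend on $\omega$. This is where the null condition enters. By (3), $(wuv)^{-1}\simeq\kappa^2$.

The functions $\psi$ and $\Omega_i\psi$ are components of $U$ multiplied by the bounded factor $x/\rho$. By Sobolev's inequality, $U$ and $\Omega_iU$ are $O(\eta)$ pointwise. In particular $|\psi|\le1$ and $|A\,q(U,U)|_0\lesssim\eta|U|_0$.

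For $1\le|\alpha|\le n$, write
$$\Omega^\alpha\big(A\,q(U,U)\big)=2A\,q(U,\Omega^\alpha U)+\mathcal R_\alpha .$$
The first term has $L^2$ norm at most $C\eta\|\Omega^\alpha U\|_{L^2}$. By the chain rule, $\mathcal R_\alpha$ is a sum of terms $c\prod_{i=1}^j\Omega^{\alpha_i}f_i$. In each of them $|c|\le C_n$, $j\ge2$, every $f_i$ is a component of $U$ or of some $\Omega_lU$, and $\sum|\alpha_i|\le n-2$. Moser's inequality gives $\|\mathcal R_\alpha\|_{L^2}\le C_n\eta|U|_{n-1}$. Summing the squares over $\alpha$ proves (9). ∎

**Proposition 3.** *There is $\eta_0\in(0,1]$, independent of $n$, with the following property. Suppose $\eta\le\eta_0$, and put $\delta_n=I_{3n+6}+\eta^2$. Then for every $n\ge3$,*
$$X_n\le C_n\delta_n, \tag{10}$$
$$|\phi|_{n+2}\le C_n\delta_n\kappa,\qquad |\underline L\phi|_n\le C_n\delta_n\frac{\sqrt y}{u},\qquad |\ell\phi|_n+|\underline\ell\phi|_n\le C_n\delta_n\tau . \tag{11}$$

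*Proof.* Put
$$h_n(\tau)^2=\int_0^1|G|_n^2\,dy,\qquad B_n^2=\iint\kappa^4|U|_n^2\,dy\,d\tau .$$
By (3) and (9),
$$B_3\lesssim\eta,\qquad h_3\lesssim\eta^2\tau^{-3/2}. \tag{12}$$

**Step 1: a weak bound at high order.** Let
$$W=w^2\sum_i|\Omega_i\phi|_n^2+2w^3|\phi|_n^2,\qquad a=|L\phi|_n^2+W,\qquad b=|\underline L\phi|_n^2+W .$$
Then $\underline La+Lb=4\langle T\phi,P\phi\rangle_n$. Since $\underline Lm=-2/u^2$ and $Lm=-2/v^2$, the pair $(ma,mb)$ has bulk
$$K=\frac{2(v^2a+u^2b)}{(wuv)^2}-4m\langle T\phi,G\rangle_n .$$

For the first term, the inequality $|\phi|_n^2\le|\phi|_0^2+\sum_i|\Omega_i\phi|_n^2$ gives
$$|U|_n^2\le|U|_0^2+4(v^2a+u^2b).$$
For the second, $2T=L+\underline L$ and (3) give
$$m|T\phi|_n\le m^2|U|_n\lesssim\kappa^2|U|_n .$$
Therefore (4) and (9) imply
$$B_n^2\le C_nI_n^2+CB_0^2+\eta B_n\big(CB_n+C_nB_{n-1}\big).$$

Choose $\eta_0$ with $C\eta_0\le\frac12$. Induction starting from (12) gives $B_n\le C_n(I_n+\eta)$. By (9) again,
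$$\|h_n\|_{L^2_\tau}\le C_n\eta\,(I_n+\eta)\qquad(n\ge3). \tag{13}$$

**Step 2: decay of $\phi$.** Note that $n+4=\frac23\cdot3+\frac13(3n+6)$. Interpolation, Hölder's inequality in $y$, and (12) give
$$h_{n+4}\le C_n\,h_3^{2/3}h_{3n+6}^{1/3}\le C_n\,\eta^{4/3}\,\tau^{-1}h_{3n+6}^{1/3} .$$
Hence, by (13),
$$\|\tau h_{n+4}\|_{L^6_\tau}\le C_n\eta^{5/3}(I_{3n+6}+\eta)^{1/3}\le C_n\eta\,(I_{3n+6}+\eta)\le C_n\delta_n . \tag{14}$$

Duhamel's formula reads $\phi=\phi^{\rm lin}+\int_1^\tau\phi^\sigma\,d\sigma$. Here $\phi^{\rm lin}$ is the linear solution with the data of $\phi$, and $\phi^\sigma$ is the linear solution with data $(0,G/\gamma)$ at time $\sigma$. Since $P$ is invariant under time translation, Lemma 1 gives
$$|\phi|_{n+2}(\tau,y)\le C_nI_{n+4}\,\kappa(\tau,y)+C\int_1^\tau\kappa(1+\tau-\sigma,y)\,h_{n+4}(\sigma)\,d\sigma .$$

The function $\tau\kappa(\tau,y)$ increases with $\tau$. So
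$$\frac{\kappa(1+\tau-\sigma,y)}{\sigma}\le\frac{\tau\,\kappa(\tau,y)}{\sigma(1+\tau-\sigma)}\le\kappa(\tau,y)\Big(\frac1\sigma+\frac1{1+\tau-\sigma}\Big).$$
The last bracket is bounded in $L^{6/5}([1,\tau],d\sigma)$, uniformly in $\tau$. Hölder's inequality and (14) now give
$$|\phi|_{n+2}\le C_n\delta_n\kappa . \tag{15}$$

**Step 3: decay of the null derivatives.** By (2), (9) and (15),
$$w^{-2}|L\underline L\phi|_n=|\Delta\phi-2w\phi+G|_n\le\Lambda\kappa,\qquad \Lambda:=C\eta X_n+C_n(\delta_n+\eta X_{n-1}).$$
After enlarging $C_n$, Sobolev's inequality in $y$ also gives $|\ell\phi|_n+|\underline\ell\phi|_n\le\Lambda$ at $\tau=1$.

Fix $(\tau,y)$ with $0<y<1$. Follow the integral curve of $L$ backwards from this point until it meets the initial slice, at $(1,y_0)$. Along the curve $u$ is constant, and its points $(\tau',y')$ satisfy
$$y'\le y,\qquad dy'\simeq y'^2\,d\tau',\qquad \tau'+1/y'\simeq u .$$
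Since $Ly=w^2$, integration along the curve gives
$$|\underline L\phi|_n(\tau,y)\le\Lambda\Big(y_0^2+\int_{y_0}^y\kappa(\tau',y')\,dy'\Big). \tag{16}$$

We have $y_0\simeq1/u$. At each point of the curve, at least one of the following holds:

* $\tau'\gtrsim u$, and then $\kappa\,dy'\lesssim u^{-1}\big(y'(1-y')\big)^{-1/2}dy'$;
* $y'\lesssim1/u$, and then $\kappa\,dy'\lesssim u^{-2}\tau'^{-1/2}d\tau'$.

So the bracket in (16) is $\lesssim u^{-1}\sqrt y+u^{-2}\sqrt\tau$. This is $\lesssim u^{-1}\sqrt y$, because $\tau\lesssim u$ and $1/u\lesssim y$. Using only $\kappa\le1$, the bracket is also $\lesssim y^2\tau$. Together with the mirror argument, this proves
$$u|\underline L\phi|_n\lesssim\Lambda\sqrt y,\qquad v|L\phi|_n\lesssim\Lambda\sqrt x,\qquad |\ell\phi|_n+|\underline\ell\phi|_n\lesssim\Lambda\tau . \tag{17}$$
These bounds extend to $y=0,1$ by continuity.

The remaining components of $U$ are bounded by (15), since $\rho\kappa\lesssim1$. Thus
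$$X_n\le C\eta X_n+C_n(\delta_n+\eta X_{n-1}).$$
Decrease $\eta_0$ so that $C\eta_0\le\frac12$ here too. As $\eta X_2\le\eta^2\le\delta_3$, induction on $n\ge3$ gives (10). Then $\Lambda\le C_n\delta_n$, and (11) follows from (15) and (17). ∎

## 5. Global existence and decay: proof of (a) and (b)

First let the data be smooth. We have $I_{15}\lesssim\varepsilon$. The quantity $\eta$ is continuous in $\tau_*$ and is $O(\varepsilon)$ at $\tau_*=1$. As long as $\eta\le\eta_0$, estimate (10) with $n=3$ says that
$$\eta\le C(\varepsilon+\eta^2).$$
For small $\varepsilon_0$, continuity therefore gives $\eta\lesssim\varepsilon$ throughout the lifespan.

By (11), the $C^1$ norm of $\phi$ at time $\tau$ is $O(\varepsilon\tau)$. So the solution is global by (F1). Proposition 3 now holds on the whole slab for every $n\ge3$, and $\delta_3\lesssim\varepsilon$.

From $|U|_3\lesssim\varepsilon$, (11) and Sobolev's inequality we get
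$$|\psi|+|\nabla\psi|\lesssim\varepsilon\tau^{-1/2},\qquad |T\psi|\le|L\phi|+|\underline L\phi|\lesssim\varepsilon\tau^{-1}.$$
Since $u\gtrsim\sqrt{\tau/y}$, we also get
$$\sqrt D\,|Y\psi|=x\,\big|y^{-1}\underline L\phi+w\phi\big|\lesssim\frac{\varepsilon}{u\sqrt y}+\varepsilon\tau^{-1/2}\lesssim\varepsilon\tau^{-1/2}.$$
On $\Sigma_\sigma$ the difference $\tau-\sigma$ is bounded, because $\tau-t^*$ is bounded for $r\le R_0$ and $\tau-u$ is bounded for $r\ge R_0$. Where $\tau<1$ the solution vanishes. This proves (b) for smooth data.

For data in $H^s\times H^{s-1}$, approximate in that norm by smooth data supported in $\{r<R\}$. By continuous dependence, the $C^1$ bound and (b) pass to the limit on the lifespan of the $H^s$ solution. By (F1), that solution is global, unique, and stays in $H^s\times H^{s-1}$. ∎

## 6. The horizon: proof of (c) and (d)

Use the coordinates $(v,y,\omega)$, and let a prime denote $\partial_y=r^2Y$ at fixed $v$. Then $\underline L=-w^2\partial_y$ and $L=2T+w^2\partial_y$. Equation (2) becomes
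$$2T\phi'+(w^2\phi')'+\Delta\phi-2w\phi=A\,\big(2y\,\psi'\,T\phi+xy^3(\psi')^2+xy\,|\nabla\phi|^2\big), \tag{18}$$
where $\psi'=x\phi'-\phi$. Let $\phi_j(v,\omega)$ be the coefficient of $y^j$ in the Taylor expansion of $\phi$ at $y=0$.

At $y=0$, equation (18) reads $2T\phi_1+\Delta\phi_0=0$. Since $\phi_1=(Y\psi+\psi)|_{r=1}$, integration over the sphere proves (c).

Now let the data be smooth. Write $f=O(v^d)$ if $\sup_{v\ge1}v^{-d}|f|_n<\infty$ for every $n$. Such bounds can be multiplied, and they are preserved by angular derivatives. We claim that for all $j\ge0$,
$$\phi_j=O(v^{j-1/2}),\qquad T\phi_j=O(v^{j-1}). \tag{19}$$
For $j=0$ this follows from Proposition 3, since $\tau=v$ and $L=2T$ on the horizon.

Assume (19) for all $j\le k$. For $j\le k-1$, the coefficients of $y^j$ in
$$A(\cdot,\psi),\qquad T\phi,\qquad \psi',\qquad \Omega_i\phi$$
are then, respectively,
$$O(v^j),\qquad O(v^{j-1}),\qquad O(v^{j+1/2}),\qquad O(v^{j-1/2}).$$
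The first of these follows from the chain rule and the bounds on $A$.

Take the coefficient of $y^k$ in (18). The three terms on the right contribute $O(v^{k-3/2})$, $O(v^{k-2})$ and $O(v^{k-2})$. On the left, the terms containing $\phi_{k-1}$ or $\phi_{k-2}$ are $O(v^{k-3/2})$. What remains is
$$2(k+1)\,T\phi_{k+1}+\big(k(k+1)+\Delta\big)\phi_k=O(v^{k-3/2}). \tag{20}$$
Hence $T\phi_{k+1}=O(v^{k-1/2})$, and integration gives $\phi_{k+1}=O(v^{k+1/2})$. This proves (19) for all $j$, and (20) for all $k$.

Let $\bar\phi_k=\int_{\mathbb S^2}\phi_k\,d\omega$. Then $\bar\phi_1=H_0$, and (20) gives
$$\frac{d}{dv}\bar\phi_{k+1}=-\frac k2\,\bar\phi_k+O(v^{k-3/2})\qquad(k\ge1).$$
By induction,
$$\bar\phi_k=H_0\,(-v/2)^{k-1}+O(v^{k-3/2}).$$

Finally, $Y=x^2\partial_y$ and $\psi=x\phi$. So $Y^k\psi|_{r=1}$ equals $k!\,\phi_k$ plus a linear combination of $\phi_0,\dots,\phi_{k-1}$ with constant coefficients. By (19), that combination is $O(v^{k-3/2})$. This proves (d) and completes the proof of the theorem. ∎
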